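\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\er}{\operatorname{er}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Per}{\operatorname{Per}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Entanglement spectrum and Berezin-Toeplitz operators of measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charles and Estienne proved a Weyl law for the Berezin-Toeplitz operator of a smooth domain in a compact K\"ahler manifold. We prove it for every measurable set, the volume of the boundary being replaced by the perimeter, finite or infinite. When the perimeter is measured at the magnetic length, the law gives a true equivalent if and only if this perimeter varies slowly with the scale. For an arbitrary set, we determine the growth exponent of the number of eigenvalues in any compact subinterval of $(0,1)$. For regular fractal boundaries, we find the exact order and show that the universal error function profile fails. These results apply to the entanglement of integer quantum Hall states.
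\end{abstract}

The entanglement of an integer quantum Hall (IQH) state between a region $A$ and its complement is encoded in the spectrum of the Toeplitz operator with symbol $1_A$. Charles and Estienne \cite{CE} showed that when $\partial A$ is smooth, the eigenvalues away from $0$ and $1$ follow a universal law, in which $A$ enters only through the volume of $\partial A$. The area law for the entropy is a consequence.

In the Bargmann space, this Weyl law is due to Oldfield \cite{Ol} for $\mathcal C^2$ boundaries, after the estimates of \cite{DFN}. Still with regular boundaries, there are versions for higher Landau levels \cite{LSS} and for non-compact symplectic manifolds \cite{Ap}. Camper and Guan \cite{CG} obtained the law for some infinite unions of discs of finite total length, and showed that the convergence can be arbitrarily slow. For general sets, the quantity which has been understood is the particle number variance $\tr(T-T^2)$. For the Ginibre ensemble and for random normal matrices, it is governed by the perimeter \cite{Li}, \cite{LMO}, \cite{MMO}, and \cite{Li} also treats some fractal boundaries.

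The purpose of this paper is to count the eigenvalues with no assumption on $A$. Our main concern is with sets of infinite perimeter, for which there are two difficulties. First, there is no rectifiable boundary along which one could compare $A$ with a half-space. Second, a large variance does not produce eigenvalues in a prescribed interval, since it may come entirely from other parts of the spectrum.

For the first point, we recover the half-spaces statistically. The idea that a cut metric which is additive along lines is a superposition of half-spaces is taken from Cheeger and Kleiner \cite{CK}. For the second point, we attach an index to each point and each scale. It is a form of the spectral localizer of Loring and Schulz-Baldes \cite{Lo}, \cite{LS}. It is known that an index forces a spectral gap to be filled along a rough interface, see for instance \cite{LT}. Here the argument is made to count eigenvalues, uniformly in $A$. From \cite{CE} we borrow the reduction to the traces of $T^p-T^{p+1}$ and the use of the Berezin-Lieb inequality.

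\section{Statements of the results}

\subsection{Toeplitz operators of measurable sets}

Let $M$ be a compact connected complex manifold of dimension $n\ge1$ and $L\to M$ a positive holomorphic Hermitian line bundle. We equip $M$ with the K\"ahler form $i\Theta(L)$, and write $\mu$ and $d$ for the Riemannian measure and distance. Let $\Pi_k$ be the orthogonal projector of $L^2(M,L^k)$ onto the space $\mathcal H_k$ of holomorphic sections. For a measurable set $A\subset M$, let $T_A=T_{A,k}$ be the restriction of $\Pi_k1_A$ to $\mathcal H_k$. For $0<a<b<1$, put
$$N_k(a,b)=\bigl|\operatorname{sp}(T_{A,k})\cap[a,b]\bigr|,$$
counting multiplicities. As in \cite{CE}, let
$$\er(x)=\pi^{-1/2}\int_{-\infty}^xe^{-t^2}dt,\qquad I(f)=\int_\R f(\er(x))\,dx .$$
The perimeter $\Per(A)\in[0,\infty]$ is the supremum of $\int_A\operatorname{div}X\,d\mu$ over the smooth vector fields with $|X|\le1$.

\begin{theo}\label{theo:all}
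For every measurable set $A\subset M$ and all $0<a<b<1$,
$$\lim_{k\to\infty}k^{-n+1/2}N_k(a,b)=\frac{\Per(A)}{(2\pi)^n}\bigl(\er^{-1}(b)-\er^{-1}(a)\bigr)\qquad\text{in }[0,\infty].$$
\end{theo}

For a smooth domain, this is \cite[Theorem 1.1]{CE}. If $A$ or $A^c$ is null, both sides vanish. We call the other sets {\em nontrivial}; they have positive perimeter.

To say more when $\Per(A)=\infty$, we measure the perimeter at a positive scale. Let $d\xi$ be the rotation invariant probability measure of a unit sphere and $\gamma=\int_{S^{2n-1}}|\xi_1|\,d\xi$. Set
\begin{gather*}
w(t)=\gamma^{-1}\int_M\int_{S_xM}\bigl|1_A(\exp_x(t\xi))-1_A(x)\bigr|\,d\xi\,d\mu(x),\\
W(r)=\sup_{0\le t\le r}w(t),\qquad \Per_r(A)=W(r)/r .
\end{gather*}
So $W$ is an $L^1$ modulus of continuity of $1_A$, and $\Per_r(A)\to\Per(A)$ as $r\to0$ (Lemma \ref{lem:W}). Such quantities are classical in flat space \cite{Da}, \cite{Ga}; on manifolds, see \cite{BBN} and \cite{HX}. A nontrivial set has a {\em slowly varying perimeter} if
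$$\Per_{2r}(A)/\Per_r(A)\to1\qquad\text{as }r\to0 .$$
This is true when $\Per(A)<\infty$. It is also true for a union of balls of radii $cj^{-1/(2n-1)}$, $j\ge1$, whose doubles are disjoint: there $\Per_r(A)$ is equivalent to a multiple of $\ln(1/r)$. We will also need $V(r)=\mu\{x:\ d(x,\partial A)\le r\}$. Observe that $W\le\gamma^{-1}V$.

\begin{theo}\label{theo:slow}
For a nontrivial measurable set $A$, the following are equivalent.
\begin{enumerate}
\item $A$ has a slowly varying perimeter.
\item For all $0<a<b<1$,
$$N_k(a,b)\sim k^{n-1/2}\,\frac{\Per_{1/\sqrt k}(A)}{(2\pi)^n}\bigl(\er^{-1}(b)-\er^{-1}(a)\bigr).$$
\item For any continuous $f:[0,1]\to\C$ with $|f(t)|\le Ct^p(1-t)^p$ for some $p>1-\frac1{2n}$,
\begin{equation}\label{eq:trace}
\tr f(T_{A,k})=k^{n-1/2}\,\frac{\Per_{1/\sqrt k}(A)}{(2\pi)^n}\bigl(I(f)+o(1)\bigr).
\end{equation}
\end{enumerate}
If these conditions hold and $V(r)=\bigo(W(r))$ as $r\to 0$, then any $p>0$ is allowed in (\ref{eq:trace}).
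\end{theo}

The last assertion contains the first part of \cite[Theorem 1.2]{CE}. Without the condition on $V$, the number $1-\frac1{2n}$ cannot be lowered (Proposition \ref{prop:examples}).

\begin{cor}\label{cor:two}
If $A$ has a slowly varying perimeter, then for $0<a<1$,
$$\bigl|\operatorname{sp}(T_{A,k})\cap[a,1]\bigr|=\Bigl(\frac k{2\pi}\Bigr)^n\Bigl(\mu(A)-W(k^{-1/2})\bigl(\er^{-1}(a)+o(1)\bigr)\Bigr).$$
\end{cor}

For rougher sets, the basic fact is that the eigenvalues in a single interval control the regularity of $A$.

\begin{theo}\label{theo:inverse}
Let $0<a<b<1$. There exist $C$ and $k_0$ such that for every measurable $A\subset M$, every $k\ge k_0$ and every $r>0$,
\begin{gather}
N_k(a,b)\le Ck^nW(k^{-1/2}),\label{eq:direct}\\
W(r)\le Crk^{-n+1/2}N_k(a,b)+C\sum_{j\ge k}j^{-n-1}N_j(a,b).\label{eq:inverse}
\end{gather}
\end{theo}

We write $x_k\asymp y_k$ when $x_k/y_k$ stays between two positive constants for large $k$.

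\begin{cor}\label{cor:growth}
Let $A$ be a nontrivial measurable set and $0<a<b<1$.
\begin{enumerate}
\item For $0<s\le1$, we have $N_k(a,b)=\bigo(k^{n-s/2})$ if and only if $W(r)=\bigo(r^s)$. In particular,
$$\limsup_{k\to\infty}\frac{\ln N_k(a,b)}{\ln k}=n-\frac12\liminf_{r\to0}\frac{\ln W(r)}{\ln r}.$$
\item We have $N_k(a,b)\asymp k^{n-1/2}\Per_{1/\sqrt k}(A)$ as soon as
\begin{equation}\label{eq:increase}
\liminf_{r\to0}W(\la r)/W(r)>1\qquad\text{for some }\la>1 .
\end{equation}
\end{enumerate}
\end{cor}

Condition (\ref{eq:increase}) holds when $W(r)$ is comparable to a positive power of $r$. It cannot be omitted (Proposition \ref{prop:examples}). So the order of magnitude in the Weyl law persists for fractal boundaries. The profile does not, whatever the normalisation.

\begin{theo}\label{theo:fractal}
Let $0<s<1$ and assume that $W(r)\ge cr^s$ and $V(r)\le Cr^s$ for small $r$, with $c>0$. Then $N_k(a,b)\asymp k^{n-s/2}$ for all $0<a<b<1$, and there is $C'$ such that
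\begin{equation}\label{eq:tail}
\limsup_{k\to\infty}k^{-n+s/2}N_k(\ep,1-\ep)\le C'\bigl(\ln(1/\ep)\bigr)^{s/2},\qquad 0<\ep\le1/4 .
\end{equation}
There are no numbers $c_k>0$ such that $N_k(a,b)/c_k\to\er^{-1}(b)-\er^{-1}(a)$ for all $a<b$, even along a subsequence.
\end{theo}

An example is the Koch snowflake in a chart of a Riemann surface, for which $N_k(a,b)\asymp k^{\ln2/\ln3}$. For such sets we obtain the order of $N_k(a,b)$, but not an equivalent.

Here is an outline of the proofs. The trace of $T_A^p-T_A^{p+1}$ depends on how often a small rigid configuration of $p+1$ points has one point in $A^c$ and the others in $A$. When the perimeter varies slowly, three aligned points rarely alternate between $A$ and $A^c$. We deduce that the configuration is cut as it would be by a random hyperplane, and this leads to Theorem \ref{theo:slow}. For the lower bounds, we construct a Hermitian matrix of fixed size, depending on $x\in M$ and on $k$. It has one more positive eigenvalue deep inside $A$ than deep inside $A^c$. Wherever it is almost singular, $T_{A,k}$ has a quasimode localised at $x$. Counting its positive eigenvalues gives an approximation of $1_A$ whose variations in $x$ and in $k$ are both bounded in terms of $N_k(a,b)$.

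\subsection{Application to IQH states}

Let $\Psi$ be the wedge product of an orthonormal basis of $\mathcal H_k$, $\rho_A$ its reduced state on $A$, and $N_A^\Psi$ the number of particles in $A$. For any measurable $A$, the entropy and the cumulants are given by \cite[Sections 7 and 8]{CE}
$$S(\rho_A)=\tr f_S(T_A),\qquad \kappa_\ell(N_A^\Psi)=\tr P_\ell(T_A),$$
where $f_S(t)=-t\ln t-(1-t)\ln(1-t)$, $P_1(t)=t$ and $P_{\ell+1}=t(1-t)P_\ell'$.

Theorem \ref{theo:all} shows that no nontrivial region, however irregular, keeps a gap in its one-particle entanglement spectrum as $k\to\infty$. For the entropy, we have the following.

\begin{theo}\label{theo:entropy}
Let $A$ be a nontrivial measurable set.
\begin{enumerate}
\item $k^{-n+1/2}S(\rho_A)\to(2\pi)^{-n}\Per(A)I(f_S)$ in $(0,\infty]$.
\item If $A$ has a slowly varying perimeter, then $S(\rho_A)$ and $\kappa_\ell(N_A^\Psi)$, $\ell\ge2$, are given by (\ref{eq:trace}) with $f=f_S$ and $f=P_\ell$.
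\item If (\ref{eq:increase}) holds, then $S(\rho_A)\asymp k^{n-1/2}\Per_{1/\sqrt k}(A)$.
\end{enumerate}
\end{theo}

\section{K\"ahler quantization}

We may assume that $A$ is a Borel set. Whenever $k$ is present, $h$ stands for $k^{-1/2}$ and $k$ is large. The letters $C$, $c$ denote positive constants which may change from line to line. Balls $B(x,r)$ are open.

We use the following standard properties of the Bergman kernel. First, uniformly on $M$ and for any $N$,
\begin{gather}
\Pi_k(x,x)=(k/2\pi)^n\bigl(1+\bigo(k^{-1})\bigr),\label{eq:diag}\\
|\Pi_k(x,y)|\le Ck^ne^{-kd(x,y)^2/C}+C_Nk^{-N},\label{eq:gauss}
\end{gather}
see \cite[Section 2]{CE}. As $M$ is bounded, this implies
\begin{equation}\label{eq:decay}
|\Pi_k(x,y)|\le C_Nk^n\bigl(1+d(x,y)/h\bigr)^{-N}.
\end{equation}

Second, let $P\to M$ be the bundle of unitary frames $e:\C^n\to T_xM$. For $e\in P$ over $x$ and $v\in\C^n$, put
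$$y_h(e,v)=\exp_x(h\,e(v)),\qquad \si_{e,h}(v)=1_A(y_h(e,v)).$$
Trivialise $L$ near $x$ by parallel transport along the geodesics issued from $x$. Then by \cite[Theorem 4.18]{DLM} or \cite[Theorem 4.2.1]{MM},
\begin{equation}\label{eq:scaling}
k^{-n}\Pi_k\bigl(y_h(e,u),y_h(e,v)\bigr)\to K(u,v):=(2\pi)^{-n}e^{\frac12u\cdot\bar v-\frac14|u|^2-\frac14|v|^2},
\end{equation}
uniformly for $e\in P$ and bounded $u,v$. The function $K$ is the kernel of the orthogonal projector of $L^2(\C^n)$ onto the Bargmann space
$$\mathcal F=\{fe^{-|v|^2/4}\in L^2(\C^n):\ f\text{ holomorphic}\}.$$

We give $P$ the measure obtained from $\mu$ and the Haar probability measure of the fibres, and write $|E|$ for the measure of $E\subset P$.

\section{First spectral estimates}

We start with the properties of $W$. Let
$$\Delta_r(x)=r^{-2n}\int_{B(x,r)}|1_A(x)-1_A(y)|\,d\mu(y).$$

\begin{lemma}\label{lem:W}
For any measurable $A$, with constants independent of $A$:
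\begin{enumerate}
\item $|w(t)-w(t')|\le W(|t-t'|)$, $W$ is subadditive, and $W(\la r)\le(1+\la)W(r)$.
\item $\int_M\Delta_r\,d\mu\le CW(r)$ for $r>0$, and for $R\ge0$,
\begin{equation}\label{eq:pairs}
k^n\iint_{d(x,y)\ge Rh}\frac{|1_A(x)-1_A(y)|}{(1+d(x,y)/h)^{2n+2}}\,d\mu(x)\,d\mu(y)\le\frac{CW(h)}{1+R}.
\end{equation}
\item $W(r)\le r\|du\|_{L^1}+2\gamma^{-1}\|u-1_A\|_{L^1}$ for any smooth $u:M\to\R$.
\item $\Per_r(A)\to\Per(A)$ as $r\to0$.
\end{enumerate}
\end{lemma}

In particular, a nontrivial set satisfies $W(r)\ge c_Ar$ for small $r$.

\begin{proof}
View $1_A$ as a function on the unit tangent bundle $SM$. The geodesic flow $g_t$ preserves the measure $d\xi\,d\mu$, and $\gamma w(t)=\|1_A\circ g_t-1_A\|_{L^1(SM)}$. The triangle inequality gives the first assertion. It also gives the third, because $\int_{S_xM}|du(\xi)|\,d\xi=\gamma|du|$.

The bound on $\int\Delta_r$ follows by using geodesic polar coordinates, the Jacobian of $\exp_x$ being bounded on vectors of length at most $\operatorname{diam}M$. Hence the region $\la\le1+d/h<2\la$, with $\la\ge1$, contributes at most $C\la^{-2}W(2\la h)\le C\la^{-1}W(h)$ to (\ref{eq:pairs}). We sum over $\la=2^\ell(1+R)$, $\ell\ge0$.

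The last assertion is known \cite{BBN}; here is a short proof. If $\Per(A)<\infty$, there are smooth functions $u_j\to1_A$ in $L^1$ with $\|du_j\|_{L^1}\to\Per(A)$, see \cite{MPPP}. So $\Per_r(A)\le\Per(A)$. Conversely, let $\phi:SM\to[-1,1]$ be smooth and $X_\phi(x)=\int_{S_xM}\phi(x,\xi)\,\xi\,d\xi$. Testing against smooth functions of $M$, we see that $\operatorname{div}X_\phi$ is the fibre average of the derivative of $\phi$ along the flow. Since $|\int1_A\,(\phi\circ g_{-t}-\phi)|\le\gamma w(t)$, we get
$$\Bigl|\int_A\operatorname{div}X_\phi\,d\mu\Bigr|\le\gamma\liminf_{t\to0}\Per_t(A).$$
The map $Y\mapsto\int\tanh\langle Y,\xi\rangle\,\xi\,d\xi$ is the gradient of a radial function with positive definite Hessian. It is a diffeomorphism of $T_xM$ onto the open ball of radius $\gamma$. So every smooth field with $|X|<\gamma$ is some $X_\phi$, and $\Per(A)\le\liminf\Per_t(A)$.
\end{proof}

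Since $\tr(T_A-T_A^2)=\int_{A^c\times A}|\Pi_k|^2$, the estimates (\ref{eq:decay}) and (\ref{eq:pairs}) give $\tr(T_A-T_A^2)\le Ck^nW(h)$. This proves (\ref{eq:direct}).

To control the eigenvalues near $0$ and $1$, introduce
$$\theta_r(x)=\frac{\min\bigl(\mu(A\cap B(x,r)),\,\mu(A^c\cap B(x,r))\bigr)}{\mu(B(x,r))}.$$

\begin{lemma}\label{lem:weak}
For small $r$ and $0<t\le1$, we have $t\,\mu\{\theta_r>t\}\le CW(t^{1/2n}r)$.
\end{lemma}

\begin{proof}
Let $\rho=t^{1/2n}r$ and let $\alpha(y)$ be the proportion of $B(y,\rho)$ occupied by $A$. Then $\alpha$ is $C/\rho$-Lipschitz and $\Delta_\rho\ge c|1_A-\alpha|$. We claim that
$$\theta_r(x)>t\quad\Longrightarrow\quad\int_{B(x,2r)}\Delta_\rho\,d\mu\ge c\,tr^{2n}=c\rho^{2n}.$$
If $\alpha\le1/2$ on $B(x,r)$, it suffices to integrate over $A\cap B(x,r)$. If $\alpha\ge1/2$ on $B(x,r)$, we integrate over $A^c\cap B(x,r)$. Otherwise $\alpha(y)=1/2$ at some $y\in B(x,r)$, and $|1_A-\alpha|\ge1/4$ on $B(y,c\rho)$. This proves the claim. We conclude by integrating in $x$ and using Lemma \ref{lem:W}.
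\end{proof}

\begin{prop}\label{prop:upper}
For $p,\delta\in(0,1]$, let $\varphi_{p,\delta}(t)=\min(t,1-t,\delta)^p$. Then
$$\tr\varphi_{p,\delta}(T_A)\le C_pk^n\min\Bigl(\int_0^{\sqrt\delta}t^{p-2}W(t^{1/2n}h)\,dt,\ \ \delta^{p/2}V(h)\Bigr).$$
\end{prop}

\begin{proof}
Let $f_x$ be the normalised coherent state at $x$ and
$$\tilde T(x)=\langle T_Af_x,f_x\rangle=\Pi_k(x,x)^{-1}\int_A|\Pi_k(x,y)|^2d\mu(y).$$
For a concave function $\varphi\ge0$, Jensen's inequality and (\ref{eq:diag}) give the Berezin-Lieb inequality
\begin{equation}\label{eq:BL}
\tr\varphi(T_A)=\int_M\langle\varphi(T_A)f_x,f_x\rangle\,\Pi_k(x,x)\,d\mu\le Ck^n\int_M\varphi(\tilde T)\,d\mu .
\end{equation}
Let $r=h/4$ and let $(x_i)$ be a maximal $r$-separated family, so that the balls $B_i=B(x_i,r)$ cover $M$. Fix $N>4n/p$ and put $\tau_i=\theta_{3r}(x_i)$, $q_i(x)=(1+d(x,x_i)/h)^{-N}$. Let us show that
\begin{equation}\label{eq:chain}
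\min(\tilde T,1-\tilde T)\le C\sum_i\tau_iq_i .
\end{equation}

Call $B_i$ full if $A$ occupies at least half of it, and empty otherwise. For an empty ball, $\mu(A\cap B_i)\le Cr^{2n}\tau_i$, and for a full ball the same holds with $A^c$. If $B_j$ meets a ball of the other kind, then $\tau_j\ge c$. Assume that $x$ lies in an empty ball; the other case is symmetric. By (\ref{eq:decay}),
$$\tilde T(x)\le Ck^n\int_A(1+d(x,y)/h)^{-N-2n}d\mu(y).$$
The empty balls contribute at most $C\sum\tau_iq_i(x)$. The full balls, if there are any, contribute at most $C(1+\ell/h)^{-N}$, where $\ell$ is the distance from $x$ to their union. By connectedness, a geodesic of length less than $\ell+r$ from $x$ to this union contains a point lying in balls of both kinds. So $\tau_j\ge c$ for some $j$ with $d(x,x_j)\le\ell+2r$, and (\ref{eq:chain}) follows.

The function $\min(\cdot,\delta)^p$ is increasing and subadditive, and we have $\min(\tau q,\delta)\le\sqrt q\min(\tau,\sqrt\delta)$ for $\tau,q\in[0,1]$. Since $k^n\int q_i^{p/2}d\mu\le C$, we obtain
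$$\tr\varphi_{p,\delta}(T_A)\le C\sum_i\min(\tau_i,\sqrt\delta)^p\le Ck^n\int_M\min(\theta_h,\sqrt\delta)^p\,d\mu .$$
In the last step we used that $\tau_i\le C\theta_h$ on the disjoint balls $B(x_i,r/2)$. The last integral equals $p\int_0^{\sqrt\delta}t^{p-1}\mu\{\theta_h>t\}\,dt$. We conclude with Lemma \ref{lem:weak}, or with $\mu\{\theta_h>0\}\le V(h)$.
\end{proof}

\section{Slowly varying perimeters}

In this section $A$ has a slowly varying perimeter, that is $W(2r)/W(r)\to2$, and $h$ is any small positive number.

\begin{lemma}\label{lem:slow}
For any $\la>0$, both $W(\la r)/W(r)$ and $w(\la r)/W(r)$ tend to $\la$ as $r\to0$. For any $s\in(0,1)$ and $r$ small enough, $W(\tau r)\le2\tau^sW(r)$ for all $\tau\in(0,1]$.
\end{lemma}

\begin{proof}
If $\la\le m2^{-j}$ with $m,j\in\N$, then $W(\la r)\le mW(2^{-j}r)\sim m2^{-j}W(r)$. So $\limsup W(\la r)/W(r)\le\la$. The same bound for $1/\la$ gives the limit. Given $\ep\in(0,1)$, for small $r$ we have $W((1-\ep)r)<W(r)$. So $W(r)$ is the supremum of $w$ on $[(1-\ep)r,r]$, and $W(r)\le w(r)+W(\ep r)$. Hence $w\sim W$. For the last assertion, iterate $W(r/2)\le2^{-s}W(r)$.
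\end{proof}

A {\em pattern} is a pair $F=(F_0,F_1)$ of nonempty finite subsets of $\C^n=\R^{2n}$. Let
$$G_h(F)=W(h)^{-1}\bigl|\{e\in P:\ \si_{e,h}=0\text{ on }F_0,\ \si_{e,h}=1\text{ on }F_1\}\bigr| .$$
Let $Z=S^{2n-1}\times\R$ be the space of half-spaces $\{\langle\xi,\cdot\rangle>t\}$, and
$$Z(F)=\{(\xi,t)\in Z:\ \langle\xi,u\rangle<t<\langle\xi,v\rangle\text{ for all }u\in F_0,\ v\in F_1\}.$$

\begin{theo}\label{theo:pattern}
For every pattern, $G_h(F)\to\int_{Z(F)}d\xi\,dt$ as $h\to0$.
\end{theo}

For Euclidean sets of finite perimeter, limits of this kind were computed by Kiderlen and Rataj \cite{KR} in terms of the surface area measure. No such measure is available here.

\begin{proof}
1. {\em Translations.} For $u\in\C^n$, let $\Phi_u(e)$ be the parallel transport of $e$ along $\exp_x(t\,e(u))$, $0\le t\le1$. Since $M$ is K\"ahler, $\Phi_u$ maps $P$ to $P$. It preserves the measure: for $u\ne0$, it covers the geodesic flow through $e\mapsto e(u/|u|)$ and commutes with the stabiliser of $u$ in $U(n)$.

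Fix $u,v$ and let $y(e)=y_h(e,u+v)$, $y'(e)=y_h(\Phi_{hu}e,v)$. Both maps send the measure of $P$ to $\mu$. As functions of $h$, both start from $x$ with velocity $e(u+v)$. So $d(y,y')\le r:=Ch^2$ on $P$. Averaging the triangle inequality over a third point in $B(y,r)\subset B(y',2r)$, we get $|1_A(y)-1_A(y')|\le C(\Delta_r(y)+\Delta_{2r}(y'))$. By Lemmas \ref{lem:W} and \ref{lem:slow},
$$\bigl|\{e:\ \si_{e,h}(u+v)\ne\si_{\Phi_{hu}e,h}(v)\}\bigr|\le CW(2r)=o(W(h)).$$
So translating $F$ changes $G_h(F)$ by $o(1)$. Since $\si_{e,h}(u)=\si_{\Phi_{hu}e,h}(0)$, we also have
\begin{equation}\label{eq:cut}
W(h)^{-1}\bigl|\{e:\ \si_{e,h}(u+v)\ne\si_{e,h}(u)\}\bigr|=\frac{\gamma w(h|v|)}{W(h)}+o(1)\to\gamma|v| .
\end{equation}

2. {\em A limit measure.} Let $\Omega$ be the set of nonconstant maps $\ep:\Q^{2n}\to\{0,1\}$, with the product topology. It is the union of the countably many compact open sets $\Omega_{uv}=\{\ep(u)\ne\ep(v)\}$. Push the measure of $P$ forward by $e\mapsto\si_{e,h}|_{\Q^{2n}}$, restrict it to $\Omega$ and divide by $W(h)$. By (\ref{eq:cut}), any sequence $h\to0$ has a subsequence along which these measures converge vaguely to a Radon measure $m$. It is enough to prove the theorem along such a subsequence. The masses of compact open sets converge, so $m(\Omega_{uv})=\gamma|u-v|$.

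3. {\em Half-spaces.} Let $u,v,z$ be rational points with $z\in[u,v]$. The function $1_{\Omega_{uz}}+1_{\Omega_{zv}}-1_{\Omega_{uv}}$ has integral zero, and it is twice the characteristic function of $\{\ep(u)=\ep(v)\ne\ep(z)\}$. So $m$ is carried by the closed set $\Omega'$ of those $\ep$ for which $\ep^{-1}(0)$ and $\ep^{-1}(1)$ are stable under convex combinations with rational coefficients.

For $\ep\in\Omega'$, the real convex hulls of these two sets are disjoint. Indeed, the coefficients of an equality between two convex combinations of given rational points form a rational polytope, which has a rational point if it is nonempty. Separating the hulls, we find $(\xi,t)\in Z$ such that $\ep=1$ where $\langle\xi,\cdot\rangle>t$ and $\ep=0$ where $\langle\xi,\cdot\rangle<t$. This element $H(\ep)$ of $Z$ is unique, by density of $\Q^{2n}$.

The sets $Z(F)$ are open, relatively compact and stable under finite intersections. Given a point of $Z$, consider those which contain it and have $F$ rational. Their closures intersect in this point only, so by compactness they form a basis of neighbourhoods of it. It follows that the $Z(F)$ are a basis of the topology. It also follows that $H:\Omega'\to Z$ is continuous, because $H(\ep)\in\overline{Z(F)}$ when $\ep=0$ on $F_0$ and $\ep=1$ on $F_1$. Let $\bar m=H_*m$.

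4. {\em Identification of $\bar m$.} A hyperplane meeting the interior of a rational cube of side $\ell$ strictly separates two of its vertices. So these hyperplanes have $\bar m$-measure at most $C\ell$. Hence $\bar m$ is a Radon measure, and the hyperplanes through a given point form a null set. We deduce that
\begin{equation}\label{eq:limit}
G_h(F)\to\bar m(Z(F))
\end{equation}
for rational patterns. Moving a point of $F$ by $\ell$ changes the left side by at most $\gamma\ell+o(1)$, by (\ref{eq:cut}), and the right side by at most $C\ell$. So (\ref{eq:limit}) holds for all patterns.

The function $G_h$ is $U(n)$-invariant, and its limit is translation invariant by step 1. Since the values $\bar m(Z(F))$ determine $\bar m$, this measure is invariant under $U(n)\ltimes\C^n$. This group acts transitively on $Z$, so $\bar m$ is a multiple of $d\xi\,dt$. Both measures give mass $\gamma|u-v|$ to the half-spaces whose boundary separates two rational points $u$ and $v$. So they are equal.
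\end{proof}

\section{The trace of $T_A^p-T_A^{p+1}$}

Let $p$ be a positive integer. For $v=(v_1,\dots,v_p)\in(\C^n)^p$, put
$$K_p(v)=K(0,v_1)K(v_1,v_2)\cdots K(v_p,0),\qquad G_h(v)=G_h(\{0\},\{v_1,\dots,v_p\}).$$
The definition of $G_h$ makes sense for any nontrivial set, and $0\le G_h(v)\le\gamma(1+|v_1|)$ by Lemma \ref{lem:W}. The function $K_p$ has Gaussian decay.

\begin{prop}\label{prop:moments}
For any nontrivial measurable set,
$$\tr(T_A^p-T_A^{p+1})=k^nW(h)\Bigl(\int K_p(v)G_h(v)\,dv+o(1)\Bigr).$$
\end{prop}

\begin{proof}
As in \cite[Section 5]{CE}, the left side equals
$$\int_{A^c\times A^p}\Pi_k(x_0,x_1)\Pi_k(x_1,x_2)\cdots\Pi_k(x_p,x_0)\,d\mu(x_0)\cdots d\mu(x_p).$$
By (\ref{eq:decay}) and the triangle inequality, the integrand is bounded by
$$Ck^{n(p+1)}\prod_{j=1}^p(1+d(x_0,x_j)/h)^{-2n-2}.$$
On the region $d(x_0,x_j)\ge Rh$, we integrate out the variables other than $x_0,x_j$ and apply (\ref{eq:pairs}). This region contributes at most $Ck^nW(h)/R$.

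Where all the $d(x_0,x_j)$ are less than $Rh$, we write $x_j=y_h(e,v_j)$ and average over the frames $e$ at $x_0$. By (\ref{eq:scaling}), the integrand times the Jacobians is $k^n(K_p(v)+o(1))$, uniformly in $e$ and $v$. For each $v$, the frames such that $x_0\notin A$ and $x_1,\dots,x_p\in A$ have measure $W(h)G_h(v)$. So this region contributes
$$k^nW(h)\Bigl(\int_{\max|v_j|<R}K_p(v)G_h(v)\,dv+o(1)\Bigr).$$
We let $k\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{lemma}\label{lem:model}
For any unit vector $\xi$,
$$\int K_p(v)\bigl(\min_j\langle\xi,v_j\rangle\bigr)_+dv=(2\pi)^{-n}I(t^p-t^{p+1}).$$
\end{lemma}

\begin{proof}
By $U(n)$-invariance we take $\xi=(1,0,\dots,0)$. The last $n-1$ coordinates give a factor $(2\pi)^{1-n}$ by the reproducing property, so we may assume $n=1$. Let $U=\{\operatorname{Re}v>0\}$. We have $(\min_j\operatorname{Re}v_j)_+=\int_{-\infty}^0\prod_j1_U(x+v_j)\,dx$. A cyclic product of kernels $K$ is unchanged when all its points are translated. So our integral is $\int_{-\infty}^0(K1_UK)^p(x,x)\,dx$.

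With $\psi(x)=\pi^{-1/4}e^{-x^2/2}$, a Gaussian integration gives
$$e^{ixy/2}K(x+iy,x'+iy')e^{-ix'y'/2}=\frac1{2\pi}\int_\R e^{i\eta(y-y')}\psi(x-\eta)\psi(x'-\eta)\,d\eta .$$
Since $\int_0^\infty\psi(x-\eta)^2dx=\er(\eta)$, the kernel of $(K1_UK)^p$ is given by the same formula with an additional factor $\er(\eta)^p$. Integrating its diagonal over $x<0$, we find $\frac1{2\pi}\int\er(\eta)^p(1-\er(\eta))\,d\eta$.
\end{proof}

If $A$ has a slowly varying perimeter, then $G_h(v)\to\int(\min_j\langle\xi,v_j\rangle)_+d\xi$ by Theorem \ref{theo:pattern}. By dominated convergence,
\begin{equation}\label{eq:moments}
\tr(T_A^p-T_A^{p+1})=(k/2\pi)^nW(h)\bigl(I(t^p-t^{p+1})+o(1)\bigr).
\end{equation}

\section{Asymptotics of $\tr f(T_A)$}

Put $S_k(f)=(2\pi/k)^nW(h)^{-1}\tr f(T_A)$, so that (\ref{eq:trace}) reads $S_k(f)\to I(f)$.

\begin{proof}[Proof of Theorem \ref{theo:slow}]
Assume the first condition. By (\ref{eq:moments}), the moments of the positive measures $g\mapsto S_k(t(1-t)g)$ of $[0,1]$ converge to those of $g\mapsto I(t(1-t)g)$. So these measures converge weakly. The limit has no atom. Hence
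\begin{equation}\label{eq:weak}
S_k(f)\to I(f)\quad\text{for }f=t(1-t)g,
\end{equation}
whenever $g$ is bounded with finitely many discontinuities. The choice $f=1_{[a,b]}$ gives the second condition.

Now let $f$ be continuous with $|f|\le Ct^p(1-t)^p$, where we may assume $p\le1$. For any $\delta>0$, we can write $f=f_1+f_2$ with $f_1$ continuous and compactly supported in $(0,1)$, and $|f_2|\le C\varphi_{p,\delta}$. Then (\ref{eq:weak}) applies to $f_1$, and $I(\varphi_{p,\delta})\to0$ as $\delta\to0$. It remains to show that $\limsup_kS_k(\varphi_{p,\delta})\to0$ as $\delta\to0$. If $V=\bigo(W)$, this follows for any $p>0$ from Proposition \ref{prop:upper}. If $p>1-\frac1{2n}$, choose $s\in(0,1)$ with $p>1-\frac s{2n}$. The same proposition and Lemma \ref{lem:slow} give
$$S_k(\varphi_{p,\delta})\le C\int_0^{\sqrt\delta}t^{p-2+s/2n}\,dt ,$$
which tends to $0$ with $\delta$. This proves the third condition and the last assertion of the theorem.

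The third condition implies the second, by approximating $1_{[a,b]}$ from above and below.

Finally, assume the second condition. Bounding $t-t^2$ from below by step functions, we get $\liminf S_k(t-t^2)\ge I(t-t^2)$. Let $\rho$ be the norm of a standard Gaussian vector of $\R^{2n}$. Its mean satisfies $\bar\rho\ge\sqrt{\pi/2}>1$. For $p=1$, we have $K_1(v)=(2\pi)^{-2n}e^{-|v|^2/2}$ and $G_h(v)=\gamma w(h|v|)/(2W(h))$. So Proposition \ref{prop:moments} and Lemma \ref{lem:model} read
$$S_k(t-t^2)=\frac{\gamma\,\E\,w(h\rho)}{2W(h)}+o(1),\qquad I(t-t^2)=\frac{\gamma\bar\rho}2 .$$
Therefore, along $r=k^{-1/2}$,
\begin{equation}\label{eq:super}
\E\,W(r\rho)\ge(\bar\rho-o(1))W(r).
\end{equation}

This extends to all $r\to0$. Indeed, if $(k+1)^{-1/2}<r\le h$, then $W(r)\le W(h)$, and the densities of $\rho$ and $(h/r)\rho$ differ by $o(1)$ in $L^1((1+t)dt)$. As $W(rt)\le(1+t)W(r)$, we get $\E W(h\rho)=\E W(r\rho)+o(W(r))$.

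Let $\tau_m$ be a product of $m$ independent copies of $\rho$. The $o(1)$ in (\ref{eq:super}) may be taken between $0$ and $\bar\rho$ for all $r$. So we may apply (\ref{eq:super}) at $r\tau_{m-1}$ and use dominated convergence. By induction,
$$(\bar\rho^{\,m}-o(1))W(r)\le\E\,W(r\tau_m)\le(1+\bar\rho^{\,m}/2)\,W(2r),$$
where the second inequality comes from Lemma \ref{lem:W}. Letting $r\to0$ and then $m\to\infty$, we obtain $\liminf W(2r)/W(r)\ge2$. Since $W(2r)\le2W(r)$, the perimeter varies slowly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Apply (\ref{eq:weak}) to $f=1_{[a,1]}-t$, for which $I(f)=-\er^{-1}(a)$. By (\ref{eq:diag}), $\tr T_A=(k/2\pi)^n(\mu(A)+\bigo(h^2))$, and $h^2=o(W(h))$.
\end{proof}

\section{A local index}

In this section $A$ is any measurable set, and no constant depends on $A$. Our aim is the following approximation theorem.

\begin{theo}\label{theo:approx}
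Let $0<a<b<1$. There exist $C$ and $k_0$ such that for any $A$, there are smooth functions $u_k:M\to\R$, $k\ge k_0$, converging to $1_A$ in $L^1$ and satisfying
$$\|du_k\|_{L^1}\le Ck^{-n+1/2}N_k(a,b),\qquad\|u_{k+1}-u_k\|_{L^1}\le Ck^{-n-1}N_k(a,b).$$
\end{theo}

For a measurable $\si:\C^n\to[0,1]$, let $T_\si$ be the restriction of $K\si K$ to $\mathcal F$. We call $fe^{-|v|^2/4}$ a polynomial when $f$ is one, and denote by $\mathcal F_R$ the space of those of degree at most $R$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and supported strictly below the injectivity radius. Let
$$\tilde\si_{e,h}(v)=\chi(h|v|)\,\si_{e,h}(v).$$

\subsection{Quasimodes}

\begin{lemma}\label{lem:quasi}
For any $R\in\N$ and $\eta>0$, there exist $\Lambda$ and $k_0$ with the following property. Let $k\ge k_0$, $\la\in(3\eta,1]$, and let $x_1,\dots,x_m$ be $\Lambda h$-separated points. Assume that for each $i$ there are a frame $e$ at $x_i$ and a unit vector $\phi\in\mathcal F_R$ with $\|(T_{\tilde\si_{e,h}}-\la)\phi\|\le\eta$. Then $T_{A,k}$ has at least $m$ eigenvalues in $[\la-3\eta,\la+3\eta]$.
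\end{lemma}

\begin{proof}
Let $S=\Pi_k1_A\Pi_k$ act on $L^2(M,L^k)$. The kernels of $S$ and $S^2$ satisfy (\ref{eq:decay}), uniformly in $A$. Write $\si=\tilde\si_{e,h}$. Uniformly in $A$, $e$ and bounded $u,v$, we have
\begin{equation}\label{eq:local}
k^{-n}S\bigl(y_h(e,u),y_h(e,v)\bigr)-(K\si K)(u,v)\to0 .
\end{equation}
Indeed, in the integral over $A$ which defines the kernel of $S$, the points at a distance from $x$ larger than a big multiple of $h$ are negligible by (\ref{eq:decay}), and (\ref{eq:scaling}) applies to the others.

Since $\mathcal F_R$ is finite dimensional, there is $\rho$ such that each unit vector $\phi\in\mathcal F_R$ is within $\eta/4$ of a unit vector $\phi'\in L^2(\C^n)$ supported in $\{|v|\le\rho\}$. For the vectors of the statement, $\|(K\si K-\la)\phi'\|\le5\eta/4$. We transport $\phi'$ to a unit section $s_i$ supported in the closed ball of radius $\rho h$ about $x_i$, by using the chart $y_h(e,\cdot)$, the square root of its Jacobian and the trivialisation of $L$.

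By (\ref{eq:decay}), there is $\rho'>\rho$, depending only on $\rho$ and $\eta$, such that $Ss_i$ has norm at most $\eta/4$ outside $B(x_i,\rho'h)$. Inside this ball, $(S-\la)s_i$ has norm at most $5\eta/4+o(1)$ by (\ref{eq:local}). So $\|(S-\la)s_i\|\le2\eta$ for large $k$.

If $\Lambda>4\rho$, the $s_i$ are orthonormal. Since $\|s_i\|_{L^1}\le C_\rho k^{-n/2}$, we have for $i\ne j$
$$|\langle(S-\la)^2s_i,s_j\rangle|=|\langle(S^2-2\la S)s_i,s_j\rangle|\le C_\rho\bigl(d(x_i,x_j)/h\bigr)^{-2n-1}.$$
A ball of radius $2^\ell\Lambda h$ contains at most $C2^{2n\ell}$ of the points. So the sum of these terms over $j\ne i$ is at most $C_\rho\Lambda^{-2n-1}$, which is less than $5\eta^2$ for large $\Lambda$. By Schur's test, $\langle(S-\la)^2s,s\rangle\le9\eta^2\|s\|^2$ on the span of the $s_i$. By the min-max principle, $S$ has at least $m$ eigenvalues in $[\la-3\eta,\la+3\eta]$. They are nonzero, so they are eigenvalues of $T_{A,k}$.
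\end{proof}

\subsection{The localizer}

Given $0<a<b<1$, we fix
$$\la=\frac{a+b}2,\qquad\eta=\frac{b-a}6,\qquad\beta=\frac\eta2,\qquad\kappa=\frac{\beta^2}n,$$
and an integer $R$ such that $(2n+2/\kappa)R^{-1/2}\le\beta$.

On the polynomials of $\mathcal F$, let $z_j$ be the multiplication by $v_j/\sqrt2$. Its adjoint $z_j^*$ acts by $\sqrt2\,\partial/\partial v_j$ on the holomorphic factor, and $[z_i^*,z_j]=\delta_{ij}$. Consider the space $\mathcal F\otimes\bigwedge(\C^n)^*$ of holomorphic forms, the $dv_j$ being orthonormal. Let $\iota_j^*$ be the exterior product by $dv_j$, $\iota_j$ its adjoint, and $\Gamma$ the operator equal to $(-1)^q$ on $q$-forms. On polynomial forms, put
$$D=\sum_{j=1}^n\bigl(z_j\otimes\iota_j+z_j^*\otimes\iota_j^*\bigr).$$
Then $D$ is symmetric and $D\Gamma=-\Gamma D$. Its square $D^2=\sum_j(z_jz_j^*+\iota_j^*\iota_j)$ is the total degree, that is the polynomial degree plus the form degree.

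Let $\mathcal V$ be the finite dimensional space of forms of total degree at most $R$, and $E$ the orthogonal projector onto it. Both $D$ and $\Gamma$ preserve $\mathcal V$. For a measurable $\si:\C^n\to[0,1]$, let $H=(T_\si-\la)\otimes1$. It commutes with $\Gamma$ and has norm at most $1$. Define the Hermitian endomorphism
$$Q_\si=\kappa D+EH\Gamma:\ \mathcal V\to\mathcal V .$$
The group $U(n)$ acts unitarily on forms by pull-back, and this action commutes with $D$, $\Gamma$ and $E$. So the spectrum of $Q_\si$ does not change when $\si$ is composed with a unitary map.

\begin{lemma}\label{lem:localizer}
\begin{enumerate}
\item For the constant symbols $0$ and $1$, $Q_0$ and $Q_1$ have no eigenvalue in $[-\beta,\beta]$, and $Q_1$ has exactly one more positive eigenvalue than $Q_0$.
\item If $Q_\si$ has an eigenvalue in $[-\beta,\beta]$, there is a unit vector $\phi\in\mathcal F_R$ with $\|(T_\si-\la)\phi\|\le\eta$.
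\end{enumerate}
\end{lemma}

\begin{proof}
For a constant $t\in[0,1]$, the operator $Q_t=\kappa D+(t-\la)\Gamma$ preserves the total degree, and $Q_t^2=\kappa^2D^2+(t-\la)^2$. In positive total degree it is invertible for all $t$, so its signature is constant. In total degree zero, which is one dimensional, it equals $t-\la$. As $\min(\la,1-\la)>\beta$, the first assertion follows.

For polynomials $\phi,\phi'$, we have
$$\langle T_\si\phi,z_j^*\phi'\rangle-\langle T_\si z_j\phi,\phi'\rangle=\langle\si\phi,\ z_j^*\phi'-\bar v_j\phi'/\sqrt2\rangle .$$
Since $z_j^*\phi'$ is the projection of $\bar v_j\phi'/\sqrt2$ onto $\mathcal F$, their difference has square norm $\|z_j\phi'\|^2-\|z_j^*\phi'\|^2=\|\phi'\|^2$. So the above sesquilinear form has norm at most $1$. By taking adjoints, the same holds with $z_j$ and $z_j^*$ exchanged. Hence, for polynomial forms,
\begin{equation}\label{eq:comm}
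|\langle H\psi,D\psi'\rangle-\langle HD\psi,\psi'\rangle|\le2n\|\psi\|\|\psi'\| .
\end{equation}

Let $\psi\in\mathcal V$ be a unit vector with $\|Q_\si\psi\|\le\beta$. Then $\|D\psi\|\le2/\kappa$, and (\ref{eq:comm}) gives $|\langle H\Gamma\psi,D\psi'\rangle|\le(2n+2/\kappa)\|\psi'\|$. A unit polynomial form orthogonal to $\mathcal V$ can be written $D\psi'$ with $\|\psi'\|\le R^{-1/2}$. By the choice of $R$, we get $\|(1-E)H\Gamma\psi\|\le\beta$. Therefore
\begin{align*}
2\beta^2&\ge\|\kappa D\psi+H\Gamma\psi\|^2\\
&=\kappa^2\|D\psi\|^2+\|H\psi\|^2+\kappa\bigl(\langle H\Gamma\psi,D\psi\rangle-\langle HD\Gamma\psi,\psi\rangle\bigr)\\
&\ge\|H\psi\|^2-2n\kappa ,
\end{align*}
where we used $\Gamma D=-D\Gamma$ and (\ref{eq:comm}). So $\|H\psi\|\le2\beta=\eta$. One of the components of $\psi$ in an orthonormal basis of $\bigwedge(\C^n)^*$ gives $\phi$ after normalisation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:approx}]
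For $0<r\le1$, write $Q(e,r)=Q_{\tilde\si_{e,r}}$. Its spectrum depends only on $r$ and on the base point $x$ of $e$. Choose a smooth $\zeta:\R\to[0,1]$ equal to $0$ on $(-\infty,-\beta/2]$ and to $1$ on $[\beta/2,\infty)$. Define
$$u(x,r)=\tr\zeta(Q(e,r))-\tr\zeta(Q_0),\qquad u_k=u(\cdot,k^{-1/2}).$$

Up to additive constants, the entries of $Q(e,r)$ in a fixed basis have the form
$$\int_{\C^n}\tilde\si_{e,r}\,G\,dv=r^{-2n}\int_AG\bigl(r^{-1}e^{-1}\exp_x^{-1}y\bigr)J(x,y)\,d\mu(y).$$
Here $G$ is a Schwartz function, and $J$ is the smooth function obtained by multiplying $\chi(d(x,y))$ by the Jacobian of $\exp_x^{-1}$. Differentiating under the integral, we see that $Q$ is smooth and that
\begin{equation}\label{eq:dQ}
\|d_eQ\|+\|\partial_rQ\|\le C/r .
\end{equation}
So $u$ is smooth, with differential $\tr(\zeta'(Q)\,dQ)$.

By the Lebesgue density theorem, for almost every $x$, $\tilde\si_{e,r}$ tends to the constant $1_A(x)$ in $L^1_{\rm loc}$ as $r\to0$. Then $Q(e,r)\to Q_{1_A(x)}$, and $u(x,r)\to1_A(x)$ by the first part of Lemma \ref{lem:localizer}. Since $|u|\le\dim\mathcal V$, we have $u_k\to1_A$ in $L^1$.

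Let $Y_k$ be the set of points $x$ at which $Q(e,h)$ has an eigenvalue in $[-\beta,\beta]$. By Lemmas \ref{lem:localizer} and \ref{lem:quasi}, a maximal $\Lambda h$-separated subset of $Y_k$ has at most $N_k(a,b)$ elements. The balls of radius $\Lambda h$ around them cover $Y_k$, so
$$\mu(Y_k)\le Ck^{-n}N_k(a,b).$$
Let $(k+1)^{-1/2}\le r\le h$. By (\ref{eq:dQ}), $\|Q(e,r)-Q(e,h)\|\le C/k<\beta/2$ for large $k$. So $\zeta'(Q(e,r))=0$ when $x\notin Y_k$, and
$$|d_xu(x,r)|+|\partial_ru(x,r)|\le Cr^{-1}1_{Y_k}(x).$$
This gives $\|du_k\|_{L^1}\le Ck^{1/2}\mu(Y_k)$ and $\|u_{k+1}-u_k\|_{L^1}\le Ck^{-1}\mu(Y_k)$, as required.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Theorem \ref{theo:all}]
We may assume $A$ nontrivial. If $\Per(A)<\infty$, the result follows from Lemma \ref{lem:W} and Theorem \ref{theo:slow}. In general, for a vector field with $|X|\le1$, Theorem \ref{theo:approx} gives
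$$\int_A\operatorname{div}X\,d\mu=-\lim_k\int_Mdu_k(X)\,d\mu\le C\liminf_kk^{-n+1/2}N_k(a,b).$$
So the limit is infinite when $\Per(A)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:inverse}]
We have already proved (\ref{eq:direct}). For (\ref{eq:inverse}), apply the third part of Lemma \ref{lem:W} to $u_k$, and use $\|u_k-1_A\|_{L^1}\le\sum_{j\ge k}\|u_{j+1}-u_j\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
The equivalence follows from (\ref{eq:direct}), and from (\ref{eq:inverse}) with $k=\lceil r^{-2}\rceil$. It implies the formula for the exponent, because $cr\le W(r)\le C$ for small $r$ and $ck^{n-1/2}\le N_k(a,b)\le Ck^n$ for large $k$.

Assume (\ref{eq:increase}). By iteration, there is $s\in(0,1]$ such that
\begin{equation}\label{eq:index}
W(\tau r)\le C\tau^sW(r)\qquad\text{for }0<\tau\le1\text{ and small }r .
\end{equation}
With (\ref{eq:direct}), this bounds the series in (\ref{eq:inverse}) by $CW(h)$. Taking $r=h/\tau$ in (\ref{eq:inverse}), we get for large $k$
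$$W(h)\le C\tau^sW(h/\tau)\le C\tau^{s-1}k^{-n}N_k(a,b)+C\tau^sW(h),$$
with $C$ independent of $\tau$. For $\tau$ small enough, the last term is absorbed by the left side. So $N_k(a,b)\ge ck^nW(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:fractal}]
Since $W\le\gamma^{-1}V$, $W(r)$ is comparable to $r^s$, and the first assertion follows from Corollary \ref{cor:growth}.

The ball $B(x,d(x,\partial A))$ is contained in $A$ or in $A^c$. So by (\ref{eq:gauss}),
$$\min(\tilde T,1-\tilde T)(x)\le Ce^{-kd(x,\partial A)^2/C}+C_Nk^{-N}.$$
Let $p=1/\ln(1/\ep)\le1$, so that $\varphi_{p,1}\ge e^{-1}$ on $[\ep,1-\ep]$. By (\ref{eq:BL}) and the bound on $V$, we have for fixed $\ep$
$$N_k(\ep,1-\ep)\le Ck^n\int_Me^{-pkd(x,\partial A)^2/C}d\mu+o(1)\le Ck^n(pk)^{-s/2}+o(1),$$
with $C$ independent of $\ep$. This is (\ref{eq:tail}).

It follows that $\limsup_kN_k(\ep,1-\ep)/N_k(\frac14,\frac34)\le C(\ln(1/\ep))^{s/2}$. If the numbers $c_k$ existed, this quotient would tend, along the subsequence, to $\er^{-1}(1-\ep)/\er^{-1}(\frac34)$. But $\er^{-1}(1-\ep)\sim(\ln(1/\ep))^{1/2}$, which is a contradiction for small $\ep$.
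\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:entropy}]
We have $f_S\le C_p\varphi_{p,1}$ for any $p<1$, and $P_\ell$ vanishes at $0$ and $1$ for $\ell\ge2$. So Theorem \ref{theo:slow} gives the second assertion, and the first one when $\Per(A)<\infty$. The inequality $S(\rho_A)\ge cN_k(\frac14,\frac34)$ gives the rest of the first assertion and the lower bound in the third. The upper bound follows from Proposition \ref{prop:upper} and (\ref{eq:index}), with $1-\frac s{2n}<p<1$.
\end{proof}

We end with the two examples announced in the first section.

\begin{prop}\label{prop:examples}
\begin{enumerate}
\item If $0<p<1-\frac1{2n}$, there is a set of finite perimeter for which $k^{-n+1/2}\tr(T_A^p(1-T_A)^p)$ is unbounded.
\item For any $0<a<b<1$, there is a nontrivial set for which
$$\liminf_{k\to\infty}\frac{N_k(a,b)}{k^nW(k^{-1/2})}=0 .$$
\end{enumerate}
\end{prop}

\begin{proof}
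1. Choose disjoint balls $U_j\subset M$ and radii $\rho_j\le1$ with $2^{-j}\rho_j^{2np-2n+1}\to\infty$. Let $\phi$ be a unit vector of $\mathcal F_0$. By rotation invariance, it is an eigenvector of $T_\si$ for $\si=1_{\{|v|<\rho_j\}}$. The eigenvalue $\la_j$ satisfies $c\rho_j^{2n}\le\la_j\le1/2$. Apply Lemma \ref{lem:quasi} with $R=0$ and $\eta_j=\la_j/6$. We increase the resulting $\Lambda_j\ge2$ so that $\phi$ has norm at most $\eta_j$ on $\{|v|\ge\Lambda_j/2\}$.

For $k_j$ large and $h_j=k_j^{-1/2}$, the ball $U_j$ contains $m_j=\lfloor2^{-j}(\rho_jh_j)^{1-2n}\rfloor\ge1$ points at distance at least $\Lambda_jh_j$ from each other and from $U_j^c$. Let $A$ be the union, over all $j$, of the balls of radius $\rho_jh_j$ centred at these points. Then $\Per(A)\le C\sum2^{-j}$. At each centre in $U_j$, the symbol $\tilde\si_{e,h_j}$ equals $1_{\{|v|<\rho_j\}}$ on $\{|v|<\Lambda_j/2\}$. So $T_{A,k_j}$ has at least $m_j$ eigenvalues in $[\la_j/2,3\la_j/2]$. The normalised trace is then at least $ch_j^{2n-1}m_j\rho_j^{2np}$, which tends to infinity.

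2. We construct by induction balls $U_j$ with disjoint closures, integers $k_j\to\infty$ and smooth domains $A_j\subset U_j$. Let $A'_j=A_1\cup\dots\cup A_{j-1}$. Take $U_j$ so small that $\|T_{U_j,k_i}\|\le2^{-j}a/4$ for $i<j$. By Theorem \ref{theo:all}, we can take $k_j$ so large that $T_{A'_j,k_j}$ has at most $j^{-1}k_j^n\mu(U_j)$ eigenvalues in $[a/2,b]$, and that $h_j=k_j^{-1/2}$ is less than half the radius of $U_j$. Then take $A_j$ with $1_{A_j}$ so close to $\frac a81_{U_j}$ in the weak-$*$ topology that $\|T_{A_j,k_j}\|\le a/4$, and that $A_j$ occupies a proportion in $(a/16,a/4)$ of each ball of radius $h_j$ contained in $U_j$.

Let $A=\bigcup A_j$. For $k=k_j$ we have $0\le T_A-T_{A_j'}\le a/2$. So $N_{k_j}(a,b)\le j^{-1}k_j^n\mu(U_j)$ by the min-max principle. On the other hand, $W(h_j)\ge c\mu(U_j)$ by Lemma \ref{lem:weak}.
\end{proof}

\end{document}
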